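\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf The regularity of Robinson-Trautman horizons\\
and a conjecture of Chru\'sciel}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}
{\bf Abstract}
\end{center}

\noindent We study the event horizons of vacuum Robinson-Trautman spacetimes with spherical sections and positive mass. Chru\'sciel conjectured that Schwarzschild spacetime is the only one of these whose horizon is smooth, and he and Singleton showed that smoothness fails for generic small data. We prove the generic form of the conjecture with no smallness assumption, and show that the exceptional data have infinite codimension: for every $d$, a generic $d$-parameter family of initial data contains no member with a smooth horizon. We also show that a smooth Robinson-Trautman horizon is necessarily real analytic, and that the underlying Calabi flow is then periodic in imaginary time. We do not prove the full conjecture, which our results reduce to the nonexistence of such periodic flows.

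\section{Introduction}

\noindent The Robinson-Trautman spacetimes \cite{RT} are among the few radiating vacuum spacetimes whose global structure can be worked out in detail. This is because, for them, the Einstein equations reduce to a single parabolic equation for a metric on a surface, known to geometers as the Calabi flow. We take the surface to be $S^2$ and the mass parameter $m$ to be positive. Chru\'sciel \cite{C1} proved that the flow then exists for all retarded times $u\ge 0$ and converges to a round metric. The spacetime therefore settles down to a Schwarzschild black hole, and an event horizon ${\cal H}$ can be attached at $u=\infty$.

Although the initial data are smooth, the horizon need not be. The decay rates of the linearized flow are the integer multiples
\begin{equation}
\nu_\ell:=\binom{\ell+2}{4}=1,\ 5,\ 15,\ 35,\dots\qquad(\ell=2,3,4,5,\dots)
\label{eq1.1}
\end{equation}
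of $2/m$. Resonances among them can produce logarithms in the expansion of the metric at ${\cal H}$. Chru\'sciel \cite{C2} showed that an extension of class $C^{117}$ always exists. Chru\'sciel and Singleton \cite{CS} showed that for generic small data there is no extension of class $C^{123}$. It was conjectured in \cite{C2} that {\it the Schwarzschild metric is the only such Robinson-Trautman metric which extends smoothly across ${\cal H}$}. The problem is discussed in \cite[section 10.2]{DHR}, and its counterpart with a cosmological constant in \cite{BP}. We know of no stronger result toward the conjecture than that of \cite{CS}.

That result detects one logarithm, the first. It leaves open the possibility that finitely many conditions on the data remove them all. For example, on data whose low multipoles vanish, the logarithm found in \cite{CS} is absent. Our main theorem shows that no finite amount of tuning suffices. Let ${\cal D}$ be the space of smooth initial data, with the $C^\infty$ topology (see section 2).

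\bigskip
\noindent{\bf Theorem 1.1.} {\sl For each integer $d\ge0$ there is an integer $q$ with the following property. In the space of smooth maps from the closed unit ball of ${\mathbb R}^d$ to ${\cal D}$, there is an open and dense set of families no member of which admits a $C^q$ extension across any open subset of ${\cal H}$.}
\bigskip

\noindent The case $d=0$ removes the smallness assumption from the generic non-smoothness found in \cite{CS}.

\bigskip
\noindent{\bf Corollary 1.2.} {\sl The horizon fails to be smooth for all data in an open and dense subset of ${\cal D}$.}
\bigskip

Our second theorem concerns the exceptional data. Smoothness of ${\cal H}$ is at first sight a property of an asymptotic series which has no reason to converge. It turns out that the absence of logarithms forces convergence.

\bigskip
\noindent{\bf Theorem 1.3 (Smooth Horizons are Analytic).} {\sl Consider the Robinson-Trautman spacetime developing from any element of ${\cal D}$. The following are equivalent.
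\begin{itemize}
\item[(i)] It has a $C^\infty$ extension across some non-empty open subset of ${\cal H}$.
\item[(ii)] Its late-time expansion (\ref{eq3.3}) contains no logarithmic terms.
\item[(iii)] The flowing metric is a real analytic function of $(w,x)$ near $\{0\}\times S^2$, where $w=e^{-2u/m}$.
\item[(iv)] It has a real analytic vacuum extension across all of ${\cal H}$.
\end{itemize}}
\bigskip

\noindent Condition (iii) says that the flow continues analytically to a half-plane ${\rm Re}\,u>u_1$, where it is bounded and has period $i\pi m$. We call such a flow an {\it imaginary-time breather}. The equivalence of (i) and (iii) then reads as follows.

\bigskip
\noindent{\bf Corollary 1.4.} {\sl Chru\'sciel's conjecture holds if and only if every imaginary-time breather of the Calabi flow on $S^2$ is stationary.}
\bigskip

We stress that we do not decide whether nonstationary breathers of this kind exist, so the conjecture as originally stated remains open.

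Theorem 1.1 rests on the identity $\nu_{2j}=5\nu_{j-1}+10\nu_j+\nu_{j+1}$, which provides resonances of the fixed degree $16$ at arbitrarily high frequency. We test these resonances on Gaussian beams, and so reduce their non-vanishing to a statement about plane waves.

Several of the tools come from elsewhere. Our multipoles and obstructions are analogues of the normal form of Foias and Saut \cite{FS}. Resonant plane-wave amplitudes were used as obstructions by Zakharov and Schulman \cite{ZS}, and their factorization at poles is familiar from scattering theory. The proof of Theorem 1.3 combines Angenent's parameter trick \cite{A} with a Phragm\'en-Lindel\"of argument that Ilyashenko \cite{I} used for Dulac series.

Section 2 describes the spacetimes and their horizons, and section 3 sets up the late-time expansion. Theorem 1.3 is proved in section 4. In section 5 we construct the high-frequency obstructions, and in section 6 we deduce Theorem 1.1. Section 7 comments on what is left open. One appendix contains the plane-wave calculation, and another treats dependence on initial data.

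Throughout, $g_0$ is the unit round metric on $S^2\subset{\mathbb R}^3$ and $\Delta$ is its Laplacian. We write $E_\ell$ for the space of spherical harmonics of degree $\ell$, on which $\Delta=-\ell(\ell+1)$, and $\Pi_\ell$ for the projection onto it. Sobolev spaces on $S^2$ are denoted $H^s$.

\section{Robinson-Trautman spacetimes}

\noindent The metrics in question are defined for $u>0$, $r>0$, $x\in S^2$ by
\begin{equation}
g=-\Phi\,du^2-2\,du\,dr+r^2\rho\,g_0\ ,\qquad
\Phi=K+r\,\partial_u\log\rho-\frac{2m}{r}\ .
\label{eq2.1}
\end{equation}
Here $\rho=\rho(u,x)>0$, and $K=\rho^{-1}(1-\frac12\Delta\log\rho)$ is the Gauss curvature of $\rho g_0$. In terms of $t:=2u/m$, the vacuum equations are
\begin{equation}
\partial_t\rho=\frac1{12}\Delta K\ .
\label{eq2.2}
\end{equation}
When they hold,
\begin{equation}
R_{abcd}R^{abcd}=\frac{48m^2}{r^6}\ ,\qquad g^{-1}(dr,dr)=\Phi\ .
\label{eq2.3}
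\end{equation}
The flow preserves area, which we may take to be $4\pi$ by rescaling $u$, $r$, and $m$. We let ${\cal D}$ be the set of smooth positive functions on $S^2$ with integral $4\pi$.

\bigskip
\noindent{\bf Theorem 2.1 (Chru\'sciel \cite{C1}).} {\sl Every $\rho(0)\in{\cal D}$ develops into a unique smooth solution of (\ref{eq2.2}) on $[0,\infty)$. As $t\to\infty$, $\rho(t)g_0$ converges in $C^\infty$ to a metric of constant curvature.}
\bigskip

The limit is $\rho_pg_0$ for a unique $p\in{\mathbb R}^3$, where $\rho_p:=(\sqrt{1+|p|^2}-p\cdot x)^{-2}$. Let $b_p$ be the conformal boost with $b_p^*(\rho_pg_0)=g_0$, and define $v$ by $b_p^*(\rho g_0)=(1+v)g_0$. Replacing $\rho$ by $1+v$ gives an isometric spacetime, and we do so except when varying the data. Then $v\to0$, and (\ref{eq2.2}) becomes
\begin{equation}
\partial_tv+Av=Q(v)\ ,\qquad A:=\frac1{24}\Delta(\Delta+2)\ ,
\label{eq2.4}
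\end{equation}
where $Q(v)$ is the part of order two and higher in $v$ of
\begin{equation}
\frac1{12}\Delta\left(\rho^{-1}\right)-\frac1{24}\Delta\left(\rho^{-1}\Delta\log\rho\right)\ ,\qquad\rho=1+v\ .
\label{eq2.5}
\end{equation}
The eigenvalue of $A$ on $E_\ell$ is $\nu_\ell$. In particular $\nu_0=\nu_1=0$.

To attach the horizon, set $U=-e^{-u/4m}$ and $r=2m(1-UV)$. Then $w=e^{-t}=U^8$, and
\begin{equation}
g=16m^2\left[-dU\,dV+\left(\frac{V^2}{1-UV}-\frac{\Psi}{U^2}\right)dU^2\right]+r^2\rho\,g_0\ ,
\label{eq2.6}
\end{equation}
where
\begin{equation}
\Psi:=\Phi-1+\frac{2m}{r}=K-1+\frac{2r}{m}\,\partial_t\log\rho\ .
\label{eq2.7}
\end{equation}
The horizon is ${\cal H}:=\{U=0,\ V>0\}$.

\bigskip
\noindent{\bf Definition 2.2.} A {\it $C^q$ extension} across an open set ${\cal O}\subset{\cal H}$ is an isometric embedding of the spacetime (\ref{eq2.1}) into a 4-manifold with a Lorentzian metric of class $C^q$, such that the embedding extends continuously to ${\cal O}$.
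\bigskip

\noindent The extension is not required to be vacuum, and $(U,V,x)$ need not be smooth coordinates on it.

\section{The late-time expansion}

\noindent For $s,\beta\ge0$, define spaces of functions of $(t,x)\in[0,\infty)\times S^2$ by the norms
\begin{equation}
\|f\|_{Y^s_\beta}:=\|e^{\beta t}f\|_{L^2(H^s)}\ ,\qquad
\|f\|_{X^s_\beta}:=\|f\|_{Y^{s+4}_\beta}+\|\partial_tf\|_{Y^s_\beta}\ .
\label{eq3.1}
\end{equation}
The second norm controls $\sup_te^{\beta t}\|f(t)\|_{H^{s+2}}$. The space $H^{s+2}$ is an algebra, and the $H^{s+4}$ norm of a product is bounded by terms with one factor in $H^{s+4}$ and the rest in $H^{s+2}$. Expanding (\ref{eq2.5}) in powers of $v$, we see that $Q$ is a holomorphic map from a ball in (complexified) $X^s_\beta$ to $Y^s_\beta$, and that
\begin{equation}
\|Q(f)-Q(\tilde f)\|_{Y^s_\beta}\le C\left(\|f\|_{X^s_\beta}+\|\tilde f\|_{X^s_\beta}\right)\|f-\tilde f\|_{X^s_\beta}\ .
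\label{eq3.2}
\end{equation}
The ball and the constant are uniform for $0\le\beta\le1$.

The expansion in the next lemma is due to Chru\'sciel \cite{C2}. We also need its dependence on the data, so a proof is given in appendix B.

\bigskip
\noindent{\bf Lemma 3.1.} {\sl There are polynomials $v_N(t)$ with coefficients in $C^\infty(S^2)$, with $v_1$ independent of $t$, such that for every $M$
\begin{equation}
v=\sum_{N=1}^Mv_N(t)e^{-Nt}+O\left(e^{-(M+1/2)t}\right)\ .
\label{eq3.3}
\end{equation}
This expansion may be differentiated any number of times. The point $p$ and the coefficients of the $v_N$ depend continuously on $\rho(0)\in{\cal D}$. In any smooth finite-dimensional family of data they depend smoothly on the parameters, and (\ref{eq3.3}) may be differentiated in these as well.}
\bigskip

\noindent Since $t=-8\log|U|$, positive powers of $t$ in the $v_N$ are called {\it logarithmic terms}. We call
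\begin{equation}
a_\ell:=\Pi_\ell\,v_{\nu_\ell}(0)\in E_\ell\ ,\qquad\ell\ge2\ ,
\label{eq3.4}
\end{equation}
the {\it multipoles} of the solution, and write $a=(a_2,a_3,\dots)$.

Now let $a$ be any sequence of harmonics. Let $R_N$ be the operator equal to $(A-N)^{-1}$ on each $E_\ell$ with $\nu_\ell\ne N$, and to zero on the kernel of $A-N$. Because the $\nu_\ell$ are integers, $R_N$ has norm at most $1$ on every $H^s$.

\bigskip
\noindent{\bf Definition 3.2.} Define $F_N(a)$ and $P_N(a)$ recursively for $N\ge1$. Let $F_N$ be the coefficient of $w^N$ in $Q\left(\sum_{n<N}P_nw^n\right)$, and set
\begin{equation}
P_N:=\begin{cases}R_NF_N+a_\ell&\text{if }N=\nu_\ell\ ,\\ R_NF_N&\text{if $N$ is not one of the $\nu_\ell$}\ .\end{cases}
\label{eq3.5}
\end{equation}
The {\it obstruction} of degree $L\ge2$ is $G_L(a):=\Pi_LF_{\nu_L}(a)$.
\bigskip

\noindent Each $G_L$ is a polynomial in $a_2,\dots,a_{L-1}$. It is homogeneous of weight $\nu_L$ when $a_\ell$ is given weight $\nu_\ell$.

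\bigskip
\noindent{\bf Lemma 3.3.} {\sl Let $v$ have multipoles $a$. If every $G_L(a)$ vanishes, then $v_N=P_N(a)$ for all $N$. Otherwise, let $L$ be the least degree with $G_L(a)\ne0$. Then $v_N=P_N(a)$ for $N<\nu_L$, and $v_{\nu_L}=P_{\nu_L}(a)+tG_L(a)$.}

\bigskip
\noindent{\bf Proof.} Suppose that $v_n=P_n$ for $n<N$. Substituting (\ref{eq3.3}) into (\ref{eq2.4}) gives $\partial_tv_N+(A-N)v_N=F_N$. If $N$ is not an eigenvalue of $A$, the only polynomial solution is $P_N$. If $N=\nu_\ell$, the only polynomial solution satisfying (\ref{eq3.4}) is $P_N+tG_\ell$. \qed

\section{Smoothness and analyticity}

\noindent We first check that no change of coordinates can hide a logarithm.

\bigskip
\noindent{\bf Proposition 4.1.} {\sl If $G_L(a)\ne0$, the spacetime has no extension of class $C^{8\nu_L+3}$ across any non-empty open subset of ${\cal H}$.}

\bigskip
\noindent{\bf Proof.} We may assume that $L$ is the least such degree. Write $N=\nu_L$, $G=G_L(a)$, and $\lambda=L(L+1)$. By Lemma 3.3 and (\ref{eq2.7}),
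\begin{equation}
\Psi=U^8\Psi_0+\left(\frac\lambda2-1-\frac{2Nr}{m}\right)G(x)\,t\,U^{8N}+O\left(|U|^{8N+4}\right)\ ,
\label{eq4.1}
\end{equation}
with $\Psi_0$ smooth in $(U,V,x)$. At $r=2m$ the factor in parentheses equals $(\lambda-2)(3-\lambda)/6$, which is not zero. The metric (\ref{eq2.6}) is of class $C^{8N-3}$ up to $U=0$.

Suppose there is an extension across ${\cal O}$. Since $G$ is a nonzero spherical harmonic, we can pick a point of ${\cal O}$ where $G\ne0$. Take a geodesic of (\ref{eq2.6}) which reaches this point at affine parameter $s=0$, with $dU/ds\ne0$ there. It is of class $C^{8N-2}$ in the coordinates $(U,V,x)$. Along it, (\ref{eq4.1}) gives
\begin{equation}
\Psi=(\text{a polynomial in }s)+c\,s^{8N}\log|s|+O(s^{8N})\ ,\qquad c\ne0\ .
\label{eq4.2}
\end{equation}

The image of this geodesic has an endpoint in the extension, and so continues through it as a geodesic. By (\ref{eq2.3}), $r$ extends near the endpoint as a function of class $C^{8N+1}$. Hence $\Phi$ and $\Psi$ extend as functions of class $C^{8N}$. Taylor's theorem for $\Psi$ along the geodesic now contradicts (\ref{eq4.2}). \qed
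\bigskip

Next we continue the flow to complex times. The point of the following lemma, which holds whether or not logarithms are present, is that the domain is almost a half-plane.

\bigskip
\noindent{\bf Lemma 4.2.} {\sl For large $t_0$, $v$ extends to a bounded holomorphic map from
\begin{equation}
\Omega:=\left\{t\in{\mathbb C}:\ {\rm Re}\,t>t_0\ ,\ |{\rm Im}\,t|<({\rm Re}\,t)^3\right\}
\label{eq4.3}
\end{equation}
to $H^2\subset C^0(S^2)$.}

\bigskip
\noindent{\bf Proof.} For $0<\epsilon<\frac12$ let $D_\epsilon:=\{z:\frac12<|z|<2,\ {\rm Re}\,z>\epsilon\}$, and write $X=X^0_{\epsilon/2}$ and $Y=Y^0_{\epsilon/2}$. Let $\Pi_+:=1-\Pi_0-\Pi_1$. For $z\in D_\epsilon$, consider
\begin{equation}
\partial_\tau W+zAW=f\ ,\qquad\Pi_+W(0)=b\ .
\label{eq4.4}
\end{equation}
We solve this forward in $\tau$ on each $E_\ell$ with $\ell\ge2$, where ${\rm Re}\,(z\nu_\ell)-\epsilon/2\ge\epsilon\nu_\ell/2$. On $E_0\oplus E_1$ we integrate from $\tau=\infty$. Young's inequality shows that there is a unique solution in $X$, and that
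\begin{equation}
\|W\|_X\le C\epsilon^{-1}\left(\|b\|_{H^2}+\|f\|_Y\right)\ .
\label{eq4.5}
\end{equation}
The solution operator is holomorphic in $z$.

Now take $b=\Pi_+v(T)$ and $f=zQ(W)+\xi W$, where $\xi$ is a complex linear combination of the rotation vector fields of $S^2$. We have $\|b\|_{H^2}\le Ce^{-T}$. Choose $\epsilon=C_1e^{-T/2}$, with $C_1$ a large constant and $T$ large. By (\ref{eq3.2}) and (\ref{eq4.5}), there is a small $c>0$, independent of $T$, such that for $|\xi|<c\epsilon$ we obtain a contraction of the ball $\|W\|_X\le c\epsilon$. Its fixed point $W_{z,\xi}$ is holomorphic in $(z,\xi)$. For real $z$ and $\xi$, uniqueness gives
\begin{equation}
W_{z,\xi}(\tau)=v(T+z\tau)\circ\exp(\tau\xi)\ ,
\label{eq4.6}
\end{equation}
since the right-hand side solves the same problem and has norm $O(e^{-T})$ in $X$.

The functions $t\mapsto W_{(t-T)/\tau,0}(\tau)$ are therefore holomorphic extensions of $v$ to the sets $T+\tau D_\epsilon$. Any non-empty intersection of two such sets is connected and meets the real axis. So they fit together to extend $v$ to the sector ${\rm Re}\,(t-T)>\epsilon|t-T|$, with a bound independent of $T$. The extensions for different $T$ agree for the same reason. If $t_0$ is large, each $t\in\Omega$ lies in the sector with $T=\frac12{\rm Re}\,t$. \qed

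\bigskip
\noindent{\bf Proposition 4.3.} {\sl If (\ref{eq3.3}) has no logarithmic terms, then $v$ is real analytic in $(w,x)$ near $\{0\}\times S^2$.}

\bigskip
\noindent{\bf Proof.} Fix $x\in S^2$ and write $t=t_1+it_2$. The remainder $\varrho_M:=v-\sum_{N\le M}P_Ne^{-Nt}$ is holomorphic and bounded on the half-strip $t_1\ge t_0+1$, $0\le t_2\le4\pi$. On the real axis it is $O(e^{-Mt_1})$. Thus the subharmonic function
\[
\log|\varrho_M|+Mt_1\left(1-\frac{t_2}{4\pi}\right)
\]
is bounded above on the boundary of the half-strip, and is at most $O(t_1)$ inside. By the Phragm\'en-Lindel\"of principle it is bounded above. Hence $\varrho_M=O(e^{-Mt_1/2})$ on the line $t_2=2\pi$.

The partial sums have period $2\pi i$. It follows that $\delta(t):=v(t+2\pi i)-v(t)$ decays faster than every exponential along the real axis. Now put
\[
t(\zeta):=t_*+\zeta+\sqrt{1+\zeta}\ ,\qquad{\rm Re}\,\zeta\ge0\ .
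\]
Then ${\rm Re}\,t(\zeta)\ge t_*+\sqrt{|1+\zeta|/2}$ and $|{\rm Im}\,t(\zeta)|\le2|1+\zeta|$. For large real $t_*$, both $t(\zeta)$ and $t(\zeta)+2\pi i$ lie in $\Omega$. So $\delta(t(\zeta))$ is bounded and holomorphic in the right half-plane, say with bound $B$.

For each $M$, the function $e^{M\zeta}\delta(t(\zeta))$ is bounded on the imaginary axis and on the positive real axis. The Phragm\'en-Lindel\"of principle, applied in each quadrant, shows that it is bounded in the half-plane. It is then bounded by its supremum on the imaginary axis, which is at most $B$. Letting $M\to\infty$, we get $\delta=0$.

Thus $v$ is a bounded holomorphic function of $w=e^{-t}$ in a punctured disc, and so extends across $w=0$. For real $\xi$, the identity (\ref{eq4.6}) persists for complex $z$ by analytic continuation. Take $T=\tau$ large and $z=1+it_2/\tau$ with $0\le t_2\le2\pi$. We find that $v(w,\exp(\tau\xi)x)$ extends holomorphically to small complex $\xi$, uniformly on the circle $|w|=e^{-2T}$. By Cauchy's formula it is holomorphic in $(w,\xi)$ inside that circle. Since $\xi\mapsto\exp(\tau\xi)x$ is an analytic submersion at $\xi=0$, the proposition follows. \qed

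\bigskip
\noindent{\bf Proof of Theorem 1.3.} Proposition 4.1 and Lemma 3.3 give (i)$\Rightarrow$(ii), and Proposition 4.3 gives (ii)$\Rightarrow$(iii). If (iii) holds, then $\Psi$ is $U^8$ times an analytic function of $(U,V,x)$. So (\ref{eq2.6}) is analytic and Lorentzian across $U=0$, and it is vacuum there by analytic continuation. This is (iv), which implies (i). \qed

\section{Resonances at high frequency}

\noindent This section is devoted to the following result.

\bigskip
\noindent{\bf Proposition 5.1.} {\sl For all sufficiently large $j$, the polynomial $G_{2j}$ does not vanish identically on $E_{j-1}\oplus E_j\oplus E_{j+1}$.}
\bigskip

\noindent We begin with the identity
\begin{equation}
\nu_{2j}=5\nu_{j-1}+10\nu_j+\nu_{j+1}\ .
\label{eq5.1}
\end{equation}
Both sides are quartic in $j$, and they agree for $j=1,\dots,5$, where they equal $1,15,70,210,495$. Let $I:=\{1,\dots,16\}$, and let the list $(\ell_i)_{i\in I}$ contain $j-1$ five times, $j$ ten times, and $j+1$ once.

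Since $G_{2j}$ is a polynomial, we may evaluate it on complex harmonics. Take $h_i\in E_{\ell_i}\otimes{\mathbb C}$ and $a=\sum\varepsilon_ih_i$. For $S\subset I$ put $\nu_S:=\sum_{i\in S}\nu_{\ell_i}$. Let $P_S$ and $F_S$ be the coefficients of $\prod_{i\in S}\varepsilon_i$ in $P_{\nu_S}(a)$ and $F_{\nu_S}(a)$. Then $P_{\{i\}}=h_i$, and for $|S|\ge2$
\begin{equation}
F_S=\sum Q^{(n)}(P_{S_1},\dots,P_{S_n})\ ,\qquad P_S=R_{\nu_S}F_S\ .
\label{eq5.2}
\end{equation}
The sum is over partitions of $S$ into $n\ge2$ blocks $S_1,\dots,S_n$, and $Q^{(n)}$ is the $n$th derivative of $Q$ at zero. By (\ref{eq5.1}), it suffices to choose the $h_i$ so that $\Pi_{2j}F_I\ne0$.

The recursion (\ref{eq5.2}) has a counterpart for plane waves. For $k_1,\dots,k_n\in{\mathbb R}^2$, let $\gamma(k_1,\dots,k_n)$ be the coefficient of $\varepsilon_1\cdots\varepsilon_n\,e^{i(k_1+\dots+k_n)\cdot y}$ in
\[
-\Delta_y\left(\rho^{-1}\Delta_y\log\rho\right)\ ,\qquad\rho=1+\sum_{l=1}^n\varepsilon_le^{ik_l\cdot y}\ ,
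\]
where $\Delta_y$ is the Laplacian of ${\mathbb R}^2$. Each $\gamma$ is a symmetric polynomial. The only one we need explicitly is
\begin{equation}
\gamma(k,k')=|k+k'|^2\left(|k+k'|^2+|k|^2+|k'|^2\right)\ .
\label{eq5.3}
\end{equation}
Given unit vectors $(k_i)_{i\in I}$, set $k_S:=\sum_{i\in S}k_i$ and $D_S:=|k_S|^4-|S|$. Define $\alpha_{\{i\}}:=1$ and, for $|S|\ge2$,
\begin{equation}
\beta_S:=\sum\gamma(k_{S_1},\dots,k_{S_n})\,\alpha_{S_1}\cdots\alpha_{S_n}\ ,\qquad\alpha_S:=\beta_S/D_S\quad(S\ne I)\ .
\label{eq5.4}
\end{equation}

\bigskip
\noindent{\bf Lemma 5.2.} {\sl There are pairwise non-parallel unit vectors $k_1,\dots,k_{16}$ such that $|k_I|=2$, $D_S\ne0$ for $2\le|S|\le15$, and $\beta_I\ne0$.}
\bigskip

\noindent This is proved in appendix A. Fix such vectors. Write points of $S^2$ as $(y,x_3)$ with $y\in{\mathbb R}^2$, and take
\begin{equation}
h_i:=(x_3+\sqrt{-1}\,k_i\cdot y)^{\ell_i}\ .
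\label{eq5.5}
\end{equation}
These are spherical harmonics, and $|h_i|^2=(1-(k_i^\perp\cdot y)^2)^{\ell_i}$, where $\perp$ denotes rotation by a right angle. Each is concentrated along a great circle through the poles, so a product of two or more is concentrated at the poles.

To make this precise, fix a cut-off function $\chi$ supported in the open upper hemisphere and equal to $1$ near the pole. For $k\in{\mathbb R}^2$, let ${\cal P}(k)$ be the vector space of sequences $f=(f_j)$ of smooth functions on $S^2$ with two properties:
\begin{itemize}
\item On compact sets not containing a pole, $f_j$ and all its derivatives are $O(j^{-\infty})$.
\item The functions $\eta\mapsto e^{-i\sqrt j\,k\cdot\eta}(\chi f_j)(\eta/\sqrt j)$ form a bounded set in the Schwartz space of ${\mathbb R}^2$, and the same holds with $f_j(x)$ replaced by $f_j(-x)$.
\end{itemize}
Such sequences are $O(j^s)$ in $H^s$ and $O(j^{-1})$ in $L^1$. Products obey ${\cal P}(k){\cal P}(k')\subset{\cal P}(k+k')$. In the coordinates $y$ we have $\Delta=(\delta^{ab}-y^ay^b)\partial_a\partial_b-2y^a\partial_a$, so
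\begin{equation}
j^{-2}\Delta f+|k|^2f\in j^{-1/2}{\cal P}(k)\qquad\text{for }f\in{\cal P}(k)\ .
\label{eq5.6}
\end{equation}

For a unit vector $k$, on the support of $\chi$,
\begin{equation}
\log(x_3+ik\cdot y)=ik\cdot y-\frac12(k^\perp\cdot y)^2+O(|y|^3)\ ,
\label{eq5.7}
\end{equation}
and the real part of this function is at most $-\frac12(k^\perp\cdot y)^2$. It follows that multiplication by $h_i$ maps ${\cal P}(k)$ to ${\cal P}(k+k_i)$. As the $k_i$ are pairwise non-parallel, it also follows that $h_S:=\prod_{i\in S}h_i$ lies in ${\cal P}(k_S)$ whenever $|S|\ge2$.

\bigskip
\noindent{\bf Lemma 5.3.} {\sl If $2\le|S|\le15$ and $f\in{\cal P}(k_S)$, then
\[
j^4R_{\nu_S}f-\frac{24}{D_S}f\in j^{-1/2}{\cal P}(k_S)\ .
\]}

\noindent{\bf Proof.} Let $c:=D_S/24\ne0$. We have $\nu_S=|S|j^4/24+O(j^3)$. By (\ref{eq5.6}),
\[
j^{-4}(A-\nu_S)=c-j^{-1/2}B\ ,
\]
where $B$ maps ${\cal P}(k_S)$ to itself. Setting $f^{(M)}:=\sum_{n<M}c^{-n-1}j^{-n/2}B^nf$, we get
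\begin{equation}
f=j^{-4}(A-\nu_S)f^{(M)}+c^{-M}j^{-M/2}B^Mf\ .
\label{eq5.8}
\end{equation}
As $M$ is arbitrary, the projection onto $\ker(A-\nu_S)$ of any element of ${\cal P}(k_S)$ is $O(j^{-\infty})$ in each $H^s$. Apply $j^4R_{\nu_S}$ to (\ref{eq5.8}) and recall that $\|R_{\nu_S}\|\le1$. This gives
\[
\|j^4R_{\nu_S}f-f^{(M)}\|_{H^s}=O\left(j^{4+s-M/2}\right)\ .
\]
Each seminorm in the definition of ${\cal P}(k_S)$ is bounded by a fixed power of $j$ times a fixed Sobolev norm, so we may take $M$ large enough for any given seminorm. Finally, $f^{(M)}-c^{-1}f\in j^{-1/2}{\cal P}(k_S)$. \qed

\bigskip
\noindent{\bf Proof of Proposition 5.1.} We claim that
\begin{equation}
24j^{-4}F_S-\beta_Sh_S\in j^{-1/2}{\cal P}(k_S)\qquad(2\le|S|\le16)\ ,
\label{eq5.9}
\end{equation}
and that $P_S-\alpha_Sh_S\in j^{-1/2}{\cal P}(k_S)$ for $2\le|S|\le15$. The second statement follows from the first by Lemma 5.3.

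For the first, we use induction on $|S|$. By (\ref{eq2.5}), each $Q^{(n)}$ is built from products and Laplacians alone. In (\ref{eq5.2}), each Laplacian acts either on a single $h_i$, as multiplication by $-j^2(1+O(j^{-1}))$, or on an element of some ${\cal P}(k_{S'})$, where (\ref{eq5.6}) applies. To leading order it therefore acts as it would on the plane wave $e^{ijk_{S'}\cdot y}$. The first term of (\ref{eq2.5}) has only one Laplacian and is of lower order. The second term gives $\beta_S$. This proves the claim.

Now let $k_0:=k_I/2$, a unit vector, and let $h_0:=(x_3-ik_0\cdot y)^{2j}\in E_{2j}\otimes{\mathbb C}$. Since $|h_0|\le1$, (\ref{eq5.9}) yields
\begin{equation}
24j^{-3}\int_{S^2}h_0F_I=\beta_I\,j\int_{S^2}h_0h_I+O(j^{-1/2})\ .
\label{eq5.10}
\end{equation}
The polynomial $h_0h_I$ is homogeneous of even degree $18j-4$, so the two poles contribute equally. The oscillating factors cancel because $2k_0=k_I$. By (\ref{eq5.7}) and dominated convergence,
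\[
j\int_{S^2}h_0h_I\ \longrightarrow\ 2\int_{{\mathbb R}^2}\exp\Big(-(k_0^\perp\cdot\eta)^2-\frac12\sum_{i\in I}(k_i^\perp\cdot\eta)^2\Big)d\eta>0\ .
\]
Since $\beta_I\ne0$, we conclude that $\Pi_{2j}F_I\ne0$ for large $j$. \qed

\section{Genericity}

\noindent Let ${\cal E}_L:=E_2\oplus\dots\oplus E_L$, and let $Z_L\subset{\cal E}_L\otimes{\mathbb C}$ be the common zero set of $G_2,\dots,G_L$. Its codimension is the least codimension of its irreducible components.

\bigskip
\noindent{\bf Lemma 6.1.} {\sl The codimension of $Z_L$ tends to infinity with $L$.}

\bigskip
\noindent{\bf Proof.} In this proof all spaces are complexified. Since $Z_{L+1}\subset Z_L\times E_{L+1}$, the codimension is nondecreasing. Suppose that it equals $c$ for all $L\ge L_0$. Then each component of $Z_{L+1}$ of codimension $c$ has the form $C\times E_{L+1}$, with $C$ a component of $Z_L$ of codimension $c$. The sets of such components thus form a decreasing sequence of finite non-empty sets. So some component $C$ of $Z_{L_0}$ satisfies
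\[
C\times E_{L_0+1}\times\dots\times E_L\subset Z_L\qquad\text{for all }L>L_0\ .
\]
The connected group ${\mathbb C}^*$, acting by $a_\ell\mapsto\lambda^{\nu_\ell}a_\ell$, preserves $Z_{L_0}$ and hence preserves $C$. The weights are positive and $C$ is closed, so $0\in C$. Therefore every $G_L$ vanishes whenever $a_2=\dots=a_{L_0}=0$. This contradicts Proposition 5.1. \qed
\bigskip

To pass from multipoles to initial data, consider the map $a^{(L)}:=(a_2,\dots,a_L):{\cal D}\to{\cal E}_L$. By Lemma 3.1 it is continuous, and it is smooth on finite-dimensional families. Its derivative at a point is a linear map on the space $C_0^\infty$ of smooth functions with mean zero.

\bigskip
\noindent{\bf Lemma 6.2.} {\sl The derivative of $a^{(L)}$ is surjective at every point of ${\cal D}$.}

\bigskip
\noindent{\bf Proof.} For $T\ge0$, let $\Lambda_T:C_0^\infty\to{\cal E}_L$ take a variation of $\rho(T)$ to the resulting variation of $a^{(L)}$. By Lemma 3.1, the variations of $p$ and of the coefficients in (\ref{eq3.3}) are obtained from the linearized solution by successive limits as $t\to\infty$. So $\Lambda_T$ is continuous, by the Banach-Steinhaus theorem.

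We first show that $\Lambda_T$ is onto for large $T$. Take $h\in E_\ell$ with $2\le\ell\le L$, and let $\beta=\nu_\ell+\frac12$. The operator $\partial_t+A:X^0_\beta\to Y^0_\beta$ has a bounded right inverse, obtained by integrating the modes with eigenvalue greater than $\beta$ forward and the others from infinity. On $[T-1,\infty)$, the operator $Q'(v):X^0_\beta\to Y^0_\beta$ has norm $O(e^{-T})$. Also $Q'(v)(he^{-\nu_\ell t})\in Y^0_\beta$. For large $T$, a Neumann series thus gives a solution of the linearization of (\ref{eq2.4}) of the form
\[
he^{-\nu_\ell t}+O(e^{-\beta t})\ .
\]
It is smooth for $t\ge T$ by parabolic regularity, and has mean zero because its mean is conserved. Transported by $b_p$, it is a variation of $\rho$ with $\delta p=0$, $\delta a_n=0$ for $n<\ell$, and $\delta a_\ell=h$. Such variations span ${\cal E}_L$.

It remains to show that the linearized evolution from $t=0$ to $t=T$ has dense range in $C_0^\infty$. Suppose that a distribution $\phi(T)$ annihilates the range. Solve backward from $T$ the adjoint equation, which is
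\begin{equation}
\partial_t\phi=\frac1{24}\Delta_\rho^2\phi+\frac1{12}K\Delta_\rho\phi\ ,\qquad\Delta_\rho:=\rho^{-1}\Delta\ .
\label{eq6.1}
\end{equation}
The solution is smooth for $t<T$. At $t=0$ it annihilates $C_0^\infty$, and so is constant. Constants solve (\ref{eq6.1}), so we may suppose that $\phi(0)=0$.

In the equation for $\sqrt\rho\,\phi$, the leading operator is $\frac1{24}\rho^{1/2}\Delta_\rho^2\rho^{-1/2}$. This is self-adjoint on $L^2(g_0)$, elliptic, nonnegative, and smooth in $t$. The remaining terms are bounded from its form domain $H^2$ to $L^2$. For such equations, a solution which vanishes at the end of its evolution vanishes throughout \cite{LM}. Hence $\phi(T)$ is zero on $C_0^\infty$, as required. \qed

\bigskip
\noindent{\bf Proof of Theorem 1.1.} By Lemma 6.1, choose $L$ so that $Z_L$ has codimension greater than $d$, and let $q=8\nu_L+3$. The set $Z$ of real points of $Z_L$ is closed. It is a finite union of submanifolds of ${\cal E}_L$, each of real codimension greater than $d$. By Proposition 4.1, data with $a^{(L)}\notin Z$ admit no $C^q$ extension.

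Let ${\mathbb B}$ be the closed unit ball of ${\mathbb R}^d$. The families $\sigma\mapsto\rho_\sigma$ with $a^{(L)}(\rho_\sigma)\notin Z$ for all $\sigma\in{\mathbb B}$ form an open set, since $a^{(L)}$ is continuous and ${\mathbb B}$ is compact.

To see that this set is dense, take any family and extend it smoothly to a neighbourhood of ${\mathbb B}$. By Lemma 6.2 and compactness, there is a finite-dimensional subspace ${\cal W}\subset C_0^\infty$ such that
\[
(\sigma,f)\mapsto a^{(L)}(\rho_\sigma+f)
\]
is a submersion near ${\mathbb B}\times\{0\}$ in ${\mathbb R}^d\times{\cal W}$. The preimage of $Z$ is then a finite union of submanifolds of dimension less than $\dim{\cal W}$. Its projection to ${\cal W}$ has measure zero. So there are arbitrarily small $f$ for which the family $\rho_\sigma+f$ avoids $Z$. \qed

\section{The remaining question}

\noindent Theorems 1.1 and 1.3 confine any counterexample to the conjecture to a set of infinite codimension, all of whose members are analytic at the horizon. The following count, which is only heuristic, suggests that emptiness of this set is a delicate matter.

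For axisymmetric flows, each $G_L$ is a single equation and each $a_\ell$ is a single unknown. For $L\ge7$ we have $2\nu_{L-1}>\nu_L$, so $G_L$ is affine in $a_{L-1}$. One may therefore try to solve the equations one at a time. By Theorem 1.3, a solution obtained in this way would come from a spacetime only if the series $\sum P_Nw^N$ converged. Proving convergence would seem to require lower bounds on the coefficient of $a_{L-1}$ in $G_L$ for all large $L$, and we have no such bounds.

\appendix
\section{Proof of Lemma 5.2}

\noindent We argue by downward induction, splitting off one unit vector at a time. For $1\le n\le15$, a {\it configuration of order $n$} is a list of plane vectors $p_n,k_{n+1},\dots,k_{16}$ with $|p_n|^4=n$ and $|k_i|=1$, whose sum has length $2$. Give $p_n$ weight $n$ and each $k_i$ weight $1$. For a sublist $S$, let $k_S$ be its sum and let $D_S$ be $|k_S|^4$ minus its total weight. Define $\alpha_S$ and $\beta_S$ by (\ref{eq5.4}), and let $\beta$ be the value of $\beta_S$ for the whole list.

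Call $S$ {\it proper} if it has at least two members and is not the whole list. Adding a {\it closing side}, equal to minus the total, turns the list into a closed polygon with $18-n$ sides. Call the configuration {\it regular} if these sides are pairwise non-parallel. Call it {\it good} if it is regular, $D_S\ne0$ for all proper $S$, and $\beta\ne0$. Both conditions are open. We must find a good configuration of order $1$.

Identify ${\mathbb R}^2$ with ${\mathbb C}$, and denote the sides by $s_i$. The regular configurations of order $n$ form a manifold. Its tangent vectors are given by $\delta s_i=\sqrt{-1}\,\theta_is_i$, with $\theta_i$ real and $\sum\theta_is_i=0$.

\bigskip
\noindent{\bf Lemma A.1.} {\sl At a regular configuration of order $n\le14$, the following functions have nonzero differential:
\begin{itemize}
\item[(a)] the angle between any two sides;
\item[(b)] $|k_S|^2$, if $S$ is proper and $k_S\ne0$;
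\item[(c)] $|cp_n+k_S|^2$, if $S$ is a non-empty list of the $k_i$, $c\in{\mathbb C}\setminus{\mathbb R}$ is fixed, $cp_n+k_S\ne0$, and neither $cp_n$ nor $(1-c)p_n$ is parallel to a side.
\end{itemize}}

\noindent{\bf Proof.} There are at least four sides. We may prescribe $\theta_i$ on any two of them and use two others to satisfy the constraint. This proves (a).

Suppose that $z=\sum c_is_i\ne0$ and that $|z|^2$ is critical. By Lagrange multipliers, there is a $\mu\in{\mathbb C}$ such that each $(c_i-\mu)s_i$ is a real multiple of $z$. If two sides have the same coefficient, that coefficient must be $\mu$, since the sides are not parallel.

In case (b), two sides have coefficient $1$ and two have coefficient $0$, which is impossible. In case (c), at least three sides have coefficient $0$ or $1$, so $\mu$ is $0$ or $1$. If $\mu=0$, then $cp_n$ is parallel to a member of $S$. If $\mu=1$, then $(1-c)p_n$ is parallel to the closing side. Both are excluded. \qed
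\bigskip

Suppose we have a good configuration of order $n+1$. The lengths $n^{1/4}$, $1$, and $(n+1)^{1/4}$ obey strict triangle inequalities. So we can write $p_{n+1}=p_n+k_{n+1}$, with $p_n=cp_{n+1}$ for a fixed $c\notin{\mathbb R}$. This gives a configuration of order $n$ in which $S_0:=\{p_n,k_{n+1}\}$ has $D_{S_0}=0$. We say that the splitting is {\it clean} if the new configuration is regular and $D_S\ne0$ for every other proper $S$.

If $n\le13$, we can make the splitting clean by a small perturbation of the good configuration of order $n+1$. First, Lemma A.1(a) lets us make the new configuration regular. A proper $S\ne S_0$ containing both or neither of $p_n$ and $k_{n+1}$ corresponds to a proper sublist in order $n+1$, so it has $D_S\ne0$ already. If $S$ contains exactly one of them and $D_S=0$, then $k_S\ne0$. Lemma A.1(c), applied in order $n+1$ with $c$ or $1-c$, lets us make $D_S$ nonzero. There are finitely many $S$, and we treat them in turn.

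For $n=14$ we exhibit a clean splitting directly. Take $p_{15}=(15^{1/4},0)$, and choose $k_{15}$ and $k_{16}$ in the upper half-plane. The prescribed lengths then give, to two decimal places,
\[
p_{14}=(1.68,-0.96)\ ,\qquad k_{15}=(0.29,0.96)\ ,\qquad k_{16}=(-0.22,0.98)\ ,
\]
with total $(1.75,0.98)$. These four vectors are pairwise non-parallel. Moreover
\[
|k_{15}+k_{16}|^2=3.74\ne\sqrt2\ ,\qquad|p_{14}+k_{16}|^2=2.13\ne\sqrt{15}\ .
\]
The configuration $(p_{15},k_{16})$ is good, since $\beta=\gamma(p_{15},k_{16})>0$ by (\ref{eq5.3}).

Finally, we show that a clean splitting of a good configuration is a limit of good configurations. By Lemma A.1(b), it is a limit of configurations of order $n$ with $D_{S_0}\ne0$. Along these, $\alpha_S$ stays bounded unless $S\supset S_0$, and $D_{S_0}\alpha_{S_0}\to\gamma(p_n,k_{n+1})$.

Let $S$ strictly contain $S_0$, and let $S'$ be obtained from $S$ by merging $S_0$ into $p_{n+1}$. In (\ref{eq5.4}), the partitions of $S$ which separate $p_n$ from $k_{n+1}$ contribute bounded terms. The other partitions correspond to the partitions of $S'$, and $D_S\to D_{S'}$. By induction on $|S|$,
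\begin{equation}
D_{S_0}\beta_S\ \longrightarrow\ \gamma(p_n,k_{n+1})\,\beta_{S'}\ .
\label{eqA.1}
\end{equation}
For the whole list the right-hand side is nonzero, by (\ref{eq5.3}) and the inductive hypothesis. So there are good configurations of order $n$, and the induction is complete. \qed

\section{Proof of Lemma 3.1}

\noindent We first show that the limit $\rho_p$ depends smoothly on parameters, and that $\rho-\rho_p=O(e^{-3t/4})$ together with all derivatives. These statements are unaffected by a fixed conformal map. We may therefore work near a solution which converges to $1$.

Fix a large $s$, and consider the map
\begin{equation}
(p,f)\ \mapsto\ \left(\partial_t\rho-\frac1{12}\Delta K\ ,\ \rho(0)-1\right)\ ,\qquad\rho=\rho_p+f\ .
\label{eqB.1}
\end{equation}
We regard it as a map from ${\mathbb R}^3\times X^s_{3/4}$ to $Y^s_{3/4}\times H^{s+2}$, with all functions taken to have mean zero. It is smooth near the origin, by the product estimates behind (\ref{eq3.2}) and because each $\rho_p$ is stationary. Its derivative at the origin is
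\[
(p,f)\mapsto\left(\partial_tf+Af\ ,\ f(0)+2p\cdot x\right)\ .
\]
This is invertible. The modes with $\ell\ge2$ are solved forward in time, as $\nu_\ell>\frac34$. The $\ell=1$ mode is integrated from infinity, and the initial condition then fixes $p$.

By the inverse function theorem, data near $1$ in $H^{s+2}$ develop into solutions $\rho_p+f$, with $(p,f)$ a smooth function of the data. By Theorem 2.1, our solution enters this neighbourhood at some time $T$. Nearby solutions do so too, because solutions depend smoothly on their data over $[0,T]$. Since $s$ is arbitrary, and time derivatives are given by the equation, the claim follows. In particular $v=O(e^{-3t/4})$, so $Q(v)=O(e^{-3t/2})$.

Now suppose that, for some $M\ge1$,
\begin{equation}
Q(v)=\sum_{N=1}^Mf_N(t)e^{-Nt}+O\left(e^{-(M+1/2)t}\right)\ ,
\label{eqB.2}
\end{equation}
with the $f_N$ polynomial in $t$. We have just verified this for $M=1$, with $f_1=0$. Each equation $\partial_t\tilde v_N+(A-N)\tilde v_N=f_N$ has a polynomial solution depending linearly and continuously on $f_N$. The difference $\varrho:=v-\sum\tilde v_Ne^{-Nt}$ decays, and obeys $(\partial_t+A)\varrho=O(e^{-(M+1/2)t})$.

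The part of $\varrho$ in the modes with $\nu_\ell>M$ is $O(e^{-(M+1/2)t})$, by Duhamel's formula. For each of the finitely many other modes, integration from infinity gives
\[
\Pi_\ell\varrho=c_\ell e^{-\nu_\ell t}+O\left(e^{-(M+1/2)t}\right)\ ,
\]
and $c_0=c_1=0$ because $\varrho$ decays. Absorbing the $c_\ell$ into the $\tilde v_N$ yields (\ref{eq3.3}) to order $M$, with $v_1$ independent of $t$. Since $Q$ vanishes to second order, substituting this back gives (\ref{eqB.2}) with $M+1$ in place of $M$.

Each step is continuous in the data and commutes with differentiation in parameters, with locally uniform bounds. This proves the lemma. \qed

\end{document}
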